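# Extension preservation on monadically stable graph classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleftheriadis proved that the Łoś–Tarski theorem holds on hereditary *strongly* flip-flat graph classes closed under the corresponding flip-sums. We remove the word "strongly", so that the theorem reaches monadically stable classes in general, and we weaken the closure assumption. For graphs, this settles the quasi-wide case left open by Dawar and Eleftheriadis. It also shows that a sentence preserved under extensions on all finite graphs is equivalent to an existential sentence on every monadically stable class. Finally, every class of bounded expansion is contained in a hereditary class of bounded expansion with extension preservation.

## 1. Introduction

Graphs are finite and simple, and sentences are first-order. A class is *hereditary* if it is closed under induced subgraphs. A sentence φ is *preserved under extensions* on 𝒞 if G ⊨ φ implies H ⊨ φ whenever G, H ∈ 𝒞 and G is an induced subgraph of H. The class has *extension preservation* if every such sentence is equivalent on 𝒞 to an existential sentence.

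We write $N^G_r(\cdot)$ for closed r-neighbourhoods. A set is *r-scattered* if its vertices are pairwise at distance greater than r.

Given a colouring P: V(G) → [k] and a symmetric relation F ⊆ [k]², the *k-flip* G ⊕ (P,F) is obtained by reversing the adjacency of distinct u, v whenever (P(u),P(v)) ∈ F. If $G^*=G\oplus(P,F)$, the *flip-sum* of G over (P,F) is $(G^*+G^*)\oplus(P,F)$, where + is disjoint union and both copies are coloured by P.

A class is *monadically stable* if it does not transduce all half-graphs. All nowhere dense classes and their transductions are monadically stable.

### Previous results

Extension preservation fails on the class of all finite structures (Tait [15]) and on planar graphs (Atserias, Dawar and Grohe [2]). To my knowledge, the strongest general locality-based positive results are the following.

* Atserias, Dawar and Grohe [2] proved it for the graphs of treewidth at most t. As formulated in [4], their argument covers hereditary *almost wide* classes closed under amalgamation over bottlenecks. Here the number of vertices deleted to obtain a large r-scattered set must not depend on r.
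* Lopez [12] proved that a hereditary class closed under disjoint unions has extension preservation if and only if its classes of local neighbourhoods do.
* Eleftheriadis [9] proved it for every hereditary class 𝒞 satisfying:

> **(E)** There is k such that for all r and m, every sufficiently large G ∈ 𝒞 has a k-flip G ⊕ (P,F) with an r-scattered set of size m, such that the flip-sum of G over (P,F) lies in 𝒞.

The independence of k from r is called *strong* flip-flatness. On weakly sparse classes it implies uniform almost-wideness [11]. Allowing k to depend on r was open even for sparse classes, where it is the *quasi-wide* case [4, 9]. The obstacle is a circularity: the radius needed in [2, 9] depends on the number of local types, and hence on k.

### New results

**Definition.** Let $G^*=G\oplus(P,F)$ be a k-flip, and let A be a (2r+2)-scattered set of size m in $G^*$. Put
$$H^*=G^*+G^*[N_r^{G^*}(A)],\qquad H=H^*\oplus(P,F),$$
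where copied vertices keep their colours. We call H an *(r,k,m)-duplication* of G. It contains G as an induced subgraph, and it is an induced subgraph of the flip-sum.

A class 𝒟 is *duplicable in* 𝒞 if **for every r there is k** such that, for every m, every sufficiently large G ∈ 𝒟 has an (r,k,m)-duplication in 𝒞.

**Theorem 1.** *Let 𝒟 ⊆ 𝒞 be hereditary classes with 𝒟 duplicable in 𝒞. Every sentence preserved under extensions on 𝒞 is equivalent on 𝒟 to an existential sentence. In particular, a hereditary class that is duplicable in itself has extension preservation.*

**Corollary 2.**

1. *The theorem of Eleftheriadis remains true when k in (E) may depend on r.*
2. *Let 𝒞 be hereditary. Suppose that for every r there is s such that, for every m, every sufficiently large G ∈ 𝒞 has a set S of at most s vertices with two properties: G − S has an r-scattered set of size m, and the graph obtained by gluing two copies of G along S lies in 𝒞. Then 𝒞 has extension preservation.*
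3. *A sentence preserved under extensions on all finite graphs is equivalent to an existential sentence on each monadically stable class.*

Part 2 answers the question of [4] for graphs. Part 3 needs no closure assumption. It is false for monadically dependent classes, by the example of cliquewidth 4 in [9].

In Section 5 we apply Theorem 1 to the classes defined by bounds on generalised colouring numbers. Some of these are not strongly flip-flat, so Theorem 1 is strictly stronger than the theorem of [9].

The core of the paper is the next statement, in which r is chosen before k.

**Theorem 3.** *For every monadically stable class 𝒟 and sentence φ there is r such that for every k there is m with the following property. Suppose that G ∈ 𝒟 satisfies φ, that H is an (r,k,m)-duplication of G, and that φ is preserved under extensions on the induced subgraphs of H. Then G − v ⊨ φ for some vertex v.*

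As in [1, 2, 9], we plant copies of local configurations in far-apart balls. The new ingredient is the control of the planting. We use a sequence of *other* flips, of complexity independent of k, to certify that planting does not change the truth of φ. These flips come from the Flipper game of [10].

## 2. Tools

### 2.1 Locality

Fix a sentence φ of quantifier rank q and put $\rho=7^q$. Given a graph H and a nonempty X ⊆ V(H), let Φ(X) ∈ {0,1} be the truth value of φ in H[X].

Let K = H ⊕ (P,F) be a k-flip, and regard the colours and X as unary predicates. Adjacency in H is quantifier-free definable in (K,P). So "Φ(X) = 1" is expressed in (K,P,X) by a sentence of rank q that depends only on φ, k and F. By Gaifman's theorem [8], this sentence is equivalent to a Boolean combination of sentences
$$\chi_j=\exists x_1\dots x_{n_j}\Big(\bigwedge_{i\ne i'}\operatorname{dist}(x_i,x_{i'})>2\rho_j\ \wedge\ \bigwedge_i\psi_j(x_i)\Big).$$
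Here $n_j\ge1$, $\rho_j\le\rho$, and the truth of $\psi_j(x)$ depends only on the substructure induced on $N^K_{\rho_j}(x)$. Fix one such decomposition for each k and F. Let w(k) ≥ 1 bound $\sum_j n_j$ for all F ⊆ [k]². Note that ρ does not depend on k, and that distances do not depend on X.

Let $\sigma_K(X)$ be the set of j for which $\chi_j$ holds in (K,P,X). It determines Φ(X). A *K-certificate* for X is a set W of at most w(k) vertices containing witnesses for every $\chi_j$ with $j\in\sigma_K(X)$. Certificates always exist, and
$$Y\text{ agrees with }X\text{ on }N_\rho^K(W)\quad\Longrightarrow\quad\sigma_K(X)\subseteq\sigma_K(Y).\tag{1}$$

### 2.2 A covering game

For S ⊆ V(G), the *S-classes* are the singletons of S and the classes of V(G) ∖ S under "same neighbourhood in S". An *S-flip* is a flip whose colour classes are the S-classes.

We use the *confining Flipper game with quantifier-free definable separation* of radius R. A position is a pair (Z,S), initially (V(G),∅). In each round Localizer picks c ∈ Z, and Z is replaced by
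$$\{v\in Z:\operatorname{dist}_{G'}(v,c)\le R\text{ for every }S\text{-flip }G'\text{ of }G\}.$$
Flipper then adds one vertex of G to S. She wins when |Z| = 1.

**Fact 4** (Gajarský et al. [10, Theorem 1.4]). *For every monadically stable 𝒟 and every R there is ℓ such that Flipper wins this game within ℓ rounds on every G ∈ 𝒟.*

We need a version in which the opponent may keep several balls. The *(R,ℓ,b)-covering game* starts with L = V(G). In each round, Flipper names a set S of size at most ℓ and an S-flip G′. Her opponent names at most b sets, each of diameter at most R in the metric of G′. Then L is intersected with their union.

**Lemma 5.** *Let 𝒟, R, ℓ be as in Fact 4. For every b ≥ 1 there is T ≥ 1 such that, on every G ∈ 𝒟, Flipper can force |L| ≤ T after T rounds of the (R,ℓ,b)-covering game.*

*Proof.* Let $e=2^{(\ell+2^\ell)^2}$, which bounds the number of S-flips when |S| ≤ ℓ. Put $T_0=1$ and $T_t=e+b^eT_{t-1}$. We prove the following by induction on t. If Flipper wins the confining game from (Z,S) within t rounds and |S| + t ≤ ℓ, then from any L she can force $|L\cap Z|\le T_t$ within $T_t$ rounds of the covering game.

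This is trivial if |Z| = 1, and hence if t = 0. Otherwise she first plays each S-flip once. Afterwards L ∩ Z is covered by at most $b^e$ nonempty subsets of Z, each of diameter at most R in every S-flip.

Let U be one of these subsets. If Localizer picks a vertex of U in position (Z,S), Flipper's winning reply gives a position (Z′,S′) with U ⊆ Z′ that she wins within t − 1 rounds. By induction she can force $|L\cap U|\le T_{t-1}$ within $T_{t-1}$ rounds. She treats the sets U one after another. Since L only shrinks, this proves the claim. Take $T=T_\ell$. ∎

## 3. Proof of Theorem 3

### 3.1 Constants and cells

Let ℓ be given by Fact 4 for R = 40ρ. Put $b=w(\ell+2^\ell)$, take T from Lemma 5, and set
$$r_0=2\rho(b+1)^T,\qquad r=r_0+3\rho.$$
These numbers depend only on 𝒟 and φ. Given k, put
$$w=w(k),\qquad M=T\big(\ell+(b+1)w^2+b+1\big)+2\rho+2.$$

Let H be an (r,k,m)-duplication of G, with $G^*,H^*,P,F,A$ as in the definition. "Colour" will always mean P-colour. From now on $\chi_j$ and $\psi_j$ refer to the decomposition of §2.1 for the flip $H^*$ of H. There are at most w indices j.

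Call the vertices of G *old* and the other vertices of H *new*. Let π: V(H) → V(G) fix the old vertices and send each new vertex to its original.

Each *centre* a ∈ A has an *old cell* $B_a=N_r^{G^*}(a)$ and a *new cell* $\tilde B_a$, the copy of $B_a$. Distinct cells are disjoint and non-adjacent in $H^*$. The balls $N_{r+1}^{G^*}(a)$ are also pairwise disjoint.

A vertex v in either cell of a has *depth* $\operatorname{dist}_{G^*}(a,\pi v)$. Vertices outside the cells have depth ∞. If v has depth d and d + t ≤ r, then $N_t^{H^*}(v)$ lies in the cell of v, its vertices have depth at most d + t, and π maps it isomorphically onto $N_t^{G^*}(\pi v)$.

Call y a *candidate* for j if $\psi_j(y)$ holds in $(H^*,P,X)$ for some X. A vertex y of depth at most $r_0$ is a candidate if and only if πy is. Let $\lambda_a(j)$ be the least depth of a candidate for j in $B_a$ if this is at most $r_0$, and ∞ otherwise.

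Choose m, depending only on r, k and φ, so large that the pigeonhole principle gives M centres with the following properties.

* **(H1)** Their functions $\lambda_a$ all equal one function λ.
* **(H2)** Their coloured graphs $G^*[B_a]$ have the same induced subgraphs on at most 2ρ + 1 vertices, up to isomorphism.

Discard the other centres and delete their new cells. Thus |A| = M. Whenever λ(j) < ∞, fix for each centre a a candidate $y_{j,a}\in B_a$ for j of depth λ(j).

### 3.2 Comparing two flips

In this subsection, fix S ⊆ V(G) with |S| ≤ ℓ and an S-flip G′ of G.

Call a centre a *clear* if $N_{r+1}^{G^*}(a)\cap S=\emptyset$. At most ℓ centres are not clear, so at least 2ρ + 2 are clear. Call a vertex *ordinary* if it is new or lies in the old cell of a clear centre.

An ordinary old vertex is outside S and has no $G^*$-neighbour in S. Its S-class is therefore determined by its colour. Assign each new vertex to the S-class of the ordinary old vertices of its colour, which exist by (H2). Apply to H the flip relation that defines G′. This gives an $(\ell+2^\ell)$-flip H′ of H with H′[V(G)] = G′. We call H′ the *lift* of G′.

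The *sort* of a vertex is the pair formed by its colour and its class. Ordinary vertices of the same colour have the same sort. There is a symmetric function δ(u,v) ∈ {0,1}, depending only on the sorts of u and v, such that H′ and $H^*$ differ on a pair of distinct vertices u, v exactly when δ(u,v) = 1.

**Lemma 6.**

(a) *Let a be clear, let $u\in B_a$ have depth less than r, and let v ∈ V(G). If $uv\in E(G^*)$ or δ(u,v) = 1, then $\operatorname{dist}_{G'}(u,v)\le3$.*

(b) *For every Z ⊆ V(H) with |Z| ≤ 2ρ + 1, there is a sort-preserving embedding of H′[Z] into G′.*

*Proof.* (a) Assume u ≠ v. If exactly one of the two conditions holds, then uv ∈ E(G′). If both hold, then $v\in B_a$. Take two further clear centres a′ and a″. By (H2) there are $v'\in B_{a'}$ and $u''\in B_{a''}$ with the colours, and hence the sorts, of v and u respectively. Distinct cells are non-adjacent in $G^*$, so u, v′, u″, v is a path in G′.

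(b) Keep the old vertices of Z fixed. To each new cell meeting Z, assign its own clear centre a′ such that $N_{r+1}^{G^*}(a')$ contains no old vertex of Z. This is possible because each old vertex excludes at most one centre. By (H2), the part of Z in that new cell embeds into $G^*[B_{a'}]$ with colours preserved. The resulting injection preserves sorts, and it preserves adjacency and non-adjacency in $H^*$. It therefore does so in H′ as well. ∎

For z ∈ V(H), let $U_z$ be the set of all vertices πy such that y lies in a cell of a clear centre, y has depth at most $r_0$, and
$$N_\rho^{H^*}(y)\cap N_\rho^{H'}(z)\neq\emptyset.$$

**Lemma 7.** *Either $U_z$ is contained in one old cell, or it has diameter at most 40ρ in the metric of G′.*

*Proof.* Let $y_1,y_2$ be as in the definition of $U_z$, with different centres. It suffices to show $\operatorname{dist}_{G'}(\pi y_1,\pi y_2)\le20\rho$, since two elements of the same cell can then be joined through an element of another cell.

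There is an H′-path Γ of length at most 2ρ from some $z_1\in N_\rho^{H^*}(y_1)$ to some $z_2\in N_\rho^{H^*}(y_2)$. It is not a path of $H^*$, because $N_{3\rho}^{H^*}(y_1)$ lies in the cell of $y_1$ and $z_2$ does not.

Traversing Γ from $z_i$, let $u_iv_i$ be the first edge not in $H^*$. Then $\delta(u_i,v_i)=1$. Also, $y_i$ is joined to $u_i$ by an $H^*$-path of length at most 3ρ − 1, which stays in the cell of $y_i$ at depth less than r. Project this path by π and apply Lemma 6(a) to each edge. We get
$$\operatorname{dist}_{G'}(\pi y_i,\pi u_i)\le9\rho-3.$$

Let g be the embedding given by Lemma 6(b) for V(Γ). The vertices $\pi u_i$ and $g(v_i)$ have the sorts of $u_i$ and $v_i$. So Lemma 6(a) gives $\operatorname{dist}_{G'}(\pi u_i,g(v_i))\le3$. Finally, $\operatorname{dist}_{G'}(g(v_1),g(v_2))\le2\rho$. The total is at most 9ρ + 2ρ + 9ρ. ∎

### 3.3 The planting argument

By hypothesis, Φ is monotone under inclusion and Φ(V(G)) = 1. Fix $a_0\in A$ and suppose, for a contradiction, that $\Phi(V(G)\setminus\{a_0\})=0$.

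We play T rounds of the (40ρ,ℓ,b)-covering game on G against Flipper's strategy from Lemma 5. After t rounds, write $\Delta=2\rho(b+1)^{T-t}$. Besides the set L of the game, we maintain:

* two sets $X^0,X^1\subseteq V(H)$;
* an integer α ≥ 0 with $\alpha+\Delta\le r_0$;
* a shrinking set of *fresh* centres, the others being *retired*;
* a growing set of *secured* indices j.

They satisfy four invariants.

* **(I1)** $\Phi(X^0)=0$ and $\Phi(X^1)=1$, and every vertex of $X^0\triangle X^1$ has depth at most α.
* **(I2)** If a is fresh, then both $X^0$ and $X^1$ contain $B_a$ and are disjoint from $\tilde B_a$.
* **(I3)** If j is secured, then $\chi_j$ holds for each of $X^0$ and $X^1$, with witnesses whose ρ-balls in $H^*$ avoid all cells of fresh centres.
* **(I4)** If j is not secured, λ(j) ≤ α + Δ − ρ, and a is fresh, then $y_{j,a}\in L$.

Initially $X^1=V(G)$, $X^0=V(G)\setminus\{a_0\}$ and α = 0. Only $a_0$ is retired, and no index is secured. The invariants hold.

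Each round will retire at most $\ell+(b+1)w^2+b$ centres. By the choice of M, more than T centres remain fresh throughout. In particular, all sets on which we evaluate Φ are nonempty.

**One round.** Flipper names S and G′. Let H′ be the lift of G′, and retire all centres that are not clear. Put
$$\alpha_i=\alpha+\frac{i\Delta}{b+1}\qquad(0\le i\le b+1).$$
Starting from $Y_0=X^1$, we construct $Y_1,\dots,Y_{b+1}$ in successive *attempts*.

In attempt i, choose an H′-certificate $W_i$ for $Y_{i-1}$, so that $|W_i|\le b$. If $\Phi(Y_{i-1})=1$, let $\hat y_{j,a}=y_{j,a}$. Otherwise let $\hat y_{j,a}$ be the new copy of $y_{j,a}$. Process the indices j with $\lambda(j)\le\alpha_i-\rho$ one at a time. Call a currently fresh centre a *free for j* if
$$N_\rho^{H^*}(\hat y_{j,a})\cap N_\rho^{H'}(W_i)=\emptyset.$$

* If at least w centres are free for j, choose w of them. For each chosen a, alter the current set inside $N_\rho^{H^*}(\hat y_{j,a})$ so that $\psi_j(\hat y_{j,a})$ holds. This is possible because $\hat y_{j,a}$ is a candidate. Retire these w centres, and say that j is *planted* in attempt i.
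* Otherwise, retire all centres that are free for j.

Let $Y_i$ be the resulting set, and let $Q_i=Y_i\triangle Y_{i-1}$. The attempt retires at most w² centres. The set $Q_i$ avoids $N_\rho^{H'}(W_i)$, and its vertices have depth at most $\alpha_i$. Until a centre is retired, its old cell is entirely present and its new cell is entirely absent. Hence
$$\text{attempt }i\text{ only deletes vertices if }\Phi(Y_{i-1})=1,\text{ and only adds vertices otherwise.}\tag{2}$$

By (1),
$$\sigma_{H'}(Y_0)\subseteq\sigma_{H'}(Y_1)\subseteq\dots\subseteq\sigma_{H'}(Y_{b+1}).$$
These are subsets of a set of size at most b. So we can fix i ≥ 1 with $\sigma_{H'}(Y_{i-1})=\sigma_{H'}(Y_i)$. Put $\varepsilon=\Phi(Y_{i-1})=\Phi(Y_i)$, and define
$$X^{\varepsilon}_{\rm new}=Y_i,\qquad X^{1-\varepsilon}_{\rm new}=X^{1-\varepsilon}\triangle Q_i,\qquad\alpha_{\rm new}=\alpha_{i-1}.$$
Note that $\alpha_{\rm new}+\Delta_{\rm new}=\alpha_i\le\alpha+\Delta$. Add the indices planted in attempt i to the secured indices.

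Finally, consider the nonempty sets $U_z$ for $z\in W_i$. Whenever such a set is contained in one cell, retire the centre of that cell. Answer Flipper with the remaining sets $U_z$. This move is legal by Lemma 7. In total, at most $\ell+(b+1)w^2+b$ centres were retired.

**The invariants are maintained.** On the cells used for planting in attempt i, the sets $X^{1-\varepsilon}$ and $Y_{i-1}$ agree. So both new sets agree with $Y_i$ on those cells.

*(I1).* If ε = 1, then (2) gives $X^0_{\rm new}\subseteq X^0$. If ε = 0, it gives $X^1_{\rm new}\supseteq X^1$. In either case monotonicity yields $\Phi(X^{1-\varepsilon}_{\rm new})=1-\varepsilon$. Moreover,
$$X^0_{\rm new}\triangle X^1_{\rm new}=Y_{i-1}\triangle X^{1-\varepsilon}\subseteq(X^0\triangle X^1)\cup Q_1\cup\dots\cup Q_{i-1},$$
and all these vertices have depth at most $\alpha_{i-1}$.

*(I2).* No cell of a centre that is still fresh has been altered.

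*(I3).* Each new set agrees with $X^0$ or with $X^1$ outside the cells of the centres that were fresh when the round began. So previously secured indices keep their witnesses. If j was planted in attempt i, then for both new sets there are w vertices satisfying $\psi_j$ whose ρ-balls lie in distinct cells of retired centres. These vertices are pairwise at distance greater than 2ρ in $H^*$. Since $n_j\le w$, they supply the required witnesses.

*(I4).* Suppose that j is still not secured, that $\lambda(j)\le\alpha_i-\rho$, and that a is still fresh. By the old (I4), $y_{j,a}$ was in L before the round. The index j was processed but not planted in attempt i, and a was not retired. Hence a was not free for j, and so $y_{j,a}\in U_z$ for some $z\in W_i$. This $U_z$ is not contained in one cell, since otherwise a would have been retired. It is therefore part of our answer, and $y_{j,a}$ remains in L.

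**The contradiction.** After T rounds, |L| ≤ T and Δ = 2ρ. By (I1), some $\chi_j$ holds for exactly one of $X^0$ and $X^1$. By (I3), j is not secured.

Some vertex y satisfies $\psi_j$ for one of the two sets but not for the other. Thus y is a candidate for j, and $N_\rho^{H^*}(y)$ meets $X^0\triangle X^1$. So y has depth at most $\alpha+\rho\le r_0$, and therefore
$$\lambda(j)\le\alpha+\rho=\alpha+\Delta-\rho.$$
By (I4), L contains $y_{j,a}$ for every fresh a. These are more than T distinct vertices, a contradiction. Hence $G-a_0\models\varphi$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Dreier, Mählmann, Siebertz and Toruńczyk [6] proved that a class is monadically stable if and only if it is *flip-flat*. This means that for every r there is k such that, for every m, every sufficiently large vertex set in a graph of the class contains m vertices that are r-scattered in some k-flip.

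Duplicability only gives a scattered set somewhere in the graph. As noted in [9], this suffices for hereditary classes. We include a proof.

The *star d-crossing* of order n has roots $a_1,\dots,a_n,b_1,\dots,b_n$ and internally disjoint paths $\Pi_{ij}$ of length d + 1 from $a_i$ to $b_j$. Position along these paths divides its vertices into layers 0, …, d + 1. The *clique d-crossing* is obtained by making the neighbourhood of each root a clique, which adds edges only within layers. The *half-graph* of order n has vertices $a_i,b_j$ for i, j ∈ [n] and edges $a_ib_j$ for i ≤ j.

**Fact 8** ([5, 7]; see the formulation in [13]). *If a hereditary class is not monadically stable, then for some d ≥ 1 it contains (d+2)-flips of arbitrarily large half-graphs, star d-crossings or clique d-crossings.*

**Lemma 9.** *A hereditary class 𝒟 that is duplicable in some class is monadically stable.*

*Proof.* Suppose not, and take d from Fact 8. Flips compose. So there is k such that, for every m, one of the listed graphs K has a k-flip $K^*$ with an (8d+4)-scattered set A of size m. Let m be large in terms of k and d.

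Suppose K is a half-graph. Take four vertices of A on the same side and of the same colour. Some vertex on the other side is adjacent to exactly two of them in K, and hence also to exactly two in $K^*$. This is a contradiction.

Suppose K is a crossing. Pass to a large subset of A, and exchange the two families of roots if necessary, so that A lies in one layer t ≤ d, on paths $\Pi_{ij}$ with distinct indices i. Group the vertices of A into pairs, and give each pair p its own root $b_{j(p)}$.

Join the two vertices of p by the following walk $x_p^0,\dots,x_p^n$. It descends from the first vertex to its root $a_i$, follows $\Pi_{i,j(p)}$ and $\Pi_{i',j(p)}$ to the root $a_{i'}$ of the second vertex, and ascends to the second vertex. Its length is n = 2t + 2d + 2 ≤ 4d + 2. For p ≠ p′, the vertices $x_p^h$ and $x_{p'}^{h+1}$ are distinct and non-adjacent in K.

Take three of these walks, say p = 1, 2, 3, with the same colour sequence. They are not walks in $K^*$, because their ends are far apart. Let h be the first position where the colour pair at positions h and h + 1 is flipped. Then $x_3^{h+1}$ is adjacent in $K^*$ to both $x_1^h$ and $x_2^h$. So $\operatorname{dist}_{K^*}(x_1^0,x_2^0)\le2h+2\le8d+4$, a contradiction. ∎

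**Proof of Theorem 1.** By Lemma 9, 𝒟 is monadically stable. Let φ be preserved under extensions on 𝒞. Take r from Theorem 3, then k from duplicability, and then m from Theorem 3.

Every sufficiently large model G ∈ 𝒟 of φ has an (r,k,m)-duplication in 𝒞, all of whose induced subgraphs lie in 𝒞. By Theorem 3, a proper induced subgraph of G satisfies φ. So φ has only finitely many minimal models in 𝒟, up to isomorphism. On 𝒟, it is equivalent to the existential sentence saying that one of them occurs as an induced subgraph. ∎

**Proof of Corollary 2.**

1. Apply the hypothesis with radius 2r + 2. A duplication is an induced subgraph of the corresponding flip-sum, so 𝒞 is duplicable in itself.
2. Apply the hypothesis with radius 2r + 2. Deleting all edges incident with S is an S-flip, with at most $s+2^s$ colours. The resulting duplication adds copies of the balls $N_r^{G-S}(a)$, attached to S in the same way as the originals. It is an induced subgraph of two copies of G glued along S, so it lies in 𝒞.
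3. The hereditary closure of a monadically stable class is monadically stable, and hence flip-flat. It is therefore duplicable in the class of all graphs. ∎

## 5. New classes with extension preservation

Fix a linear order on V(G), and let u ≤ v. The vertex u is *weakly t-reachable* from v if some path of length at most t from v to u has minimum u. It is *strongly t-reachable* if some path of length at most t from v to u has all internal vertices greater than v.

For f: ℕ → ℕ, let $\mathcal S_f$ be the class of graphs having an order in which, for every t ≥ 1, each vertex strongly t-reaches at most f(t) vertices. Define $\mathcal W_f\subseteq\mathcal S_f$ in the same way using weak reachability.

These classes are hereditary and have bounded expansion [17]. Conversely, every class of bounded expansion lies in some $\mathcal S_f$, by van den Heuvel and Kierstead [16]. For constant f = c + 1, the class $\mathcal S_f$ consists of the graphs of treewidth at most c. The next theorem therefore extends the treewidth theorem of [2] for graphs.

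**Theorem 10.** *For every f, the classes $\mathcal S_f$ and $\mathcal W_f$ are duplicable in themselves, and so have extension preservation. In particular, every class of bounded expansion is contained in a hereditary class of bounded expansion with extension preservation.*

*Proof.* Fix r. Classes of bounded expansion are quasi-wide [3, 14]. So there is s such that, for every m, each sufficiently large G in the class has a set S of size at most s for which G − S has a (2r+2)-scattered set of size m + s·f(2r+1). For a in this set, put $B_a=N_r^{G-S}(a)$. Fix an order witnessing that G is in the class.

Suppose x ∈ S has a neighbour in $B_a$ and is greater than some vertex of $B_a$. Follow a path of length at most 2r + 1 from x through $B_a$ to that vertex. The first vertex on it smaller than x is strongly (2r+1)-reachable from x. Hence this happens for at most f(2r+1) balls for each x. We can therefore keep m centres such that
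$$\text{every }x\in S\text{ with a neighbour in }B_a\text{ precedes all of }B_a.\tag{3}$$

Form H by adding copies $\tilde B_a$ of these balls, attached to S like the originals. This is an $(r,s+2^s,m)$-duplication. Place the new vertices after all old ones, in the order of their originals. The projection π: H → G is a homomorphism. It suffices to show that π maps the vertices t-reachable from v in H injectively to vertices t-reachable from πv in G. Let Γ be a path witnessing that u is reachable from v.

*Strong reachability.* If v is old, then so is u. For a new vertex y on Γ, the last old vertex x before it lies in S, and (3) gives πy > x ≥ v. So the walk π(Γ) shows that u is strongly t-reachable from v in G.

If $v\in\tilde B_a$, all internal vertices of Γ lie in $\tilde B_a$. The end u lies in $\tilde B_a$, or is a vertex of S with a neighbour in $B_a$. By (3), π preserves the order along Γ. It is also injective on $\tilde B_a\cup S$.

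*Weak reachability.* If u is new, then Γ lies in one new cell, where π preserves the order. If u is old and y is a new vertex of Γ, then the first old vertex x after y satisfies πy > x ≥ u. In both cases π(Γ) has minimum πu.

For injectivity, note that an old v reaches only old vertices. If $v\in\tilde B_a$, all new vertices it reaches lie in $\tilde B_a$, and by (3) all old vertices it reaches precede $B_a$. ∎

Dense examples follow. If a hereditary class is duplicable in itself, then so is the class of all p-flips of its members, for fixed p. Indeed, under the product colouring, a duplication of a p-flip of G is a p-flip of the corresponding duplication of G.

Finally, we show that Theorem 10 is not covered by (E).

**Proposition 11.** *For f(t) = t + 2, the class $\mathcal S_f$ is not strongly flip-flat. That is, it fails (E) even without the flip-sum requirement.*

*Proof.* Obtain $G_{s,n}$ from $K_{s,n}$ by replacing each edge with a path of length s + 1. Call the s vertices on the first side *hubs*. Order the hubs first, then the n vertices of the other side, and then the subdivision vertices.

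A subdivision vertex strongly reaches at most three vertices. Any other vertex strongly t-reaches only itself if t ≤ s, and at most s + 1 vertices for any t. So $G_{s,n}\in\mathcal S_f$.

Given k, let s = k + 1. Removing the hubs leaves n copies of a tree of diameter 2s, with legs indexed by the hubs. Suppose that a k-flip $G^*$ of $G_{s,n}$ has a (4s+2)-scattered set that is sufficiently large in terms of k. Then three of its vertices occupy the same position in three identically coloured trees.

If some edge of these trees is missing from $G^*$, choose one nearest to that position. As at the end of the proof of Lemma 9, two of the three vertices are then at distance at most 4s, which is impossible. So all edges of the three trees are in $G^*$.

Two hubs h and h′ have the same colour. The neighbours of h in the three trees have a common colour, and none of them is adjacent to h′ in $G_{s,n}$. Hence one of h, h′ is adjacent to all three in $G^*$. The three scattered vertices are then within distance 4s + 2 of each other, a contradiction. ∎
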